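# A short proof of the Abel–Rozansky theorem on the virtual crossing filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abel and Rozansky filtered the Rouquier complex of a braid word by virtual crossings. They proved that the second Reidemeister move respects this filtration, that the third violates it by at most two units, and that the filtered triply graded homology is invariant under Markov moves. We give a short, self-contained proof of these statements. We also show that the bound two is sharp and that the filtered homology is not a link invariant.

## 1. Introduction

**Previous results.** Rouquier [Ro] associated to a braid word a complex of Soergel bimodules and proved the braid relations up to homotopy. Khovanov [Kh] showed that termwise Hochschild homology recovers the triply graded link homology of [KR].

Abel and Rozansky [AR] introduced a filtration on these complexes and proved Theorem A below. It comprises their Theorems 4.1, 5.1 and 6.3 and Remark 6.1. Abel [Ab] later applied the filtration to general link diagrams. I know of no proof of Theorem A other than that of [AR].

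That proof replaces the bimodules by filtered Koszul resolutions built from "virtual saddle" morphisms. It develops a category of multi-filtered complexes, with a transfer theorem and a canonical form theorem [AR, §3]. For the third Reidemeister move, it quotes the splitting of $B_1\otimes B_2\otimes B_1$, constructs a filtered resolution of the large summand, and follows the filtration through a sequence of cones.

**What is new.** The proof here needs none of that apparatus.

* The bound for the third move is a parity argument. It applies to *every* bimodule map between the two complexes, so no filtration has to be followed through the braid relation.
* Both stabilizations follow from one tensor factorization and the decomposition $\mathbb Q[u,v]/(uv)=\mathbb Q[u]\oplus v\mathbb Q[v]$.
* The second move is read off from a basis with two elements.

We use only elementary facts about Koszul complexes and Gaussian elimination. No theorem on Soergel bimodules or link homology is assumed. In particular, we prove the unfiltered braid relation too.

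Theorem B appears to be new. Link invariance of the filtration was announced in a talk [Ab0] but left unproved in [AR]. Theorem B shows that it fails.

**Borrowed ideas.** Evaluating bimodules on graphs of permutations goes back to Soergel [So]. Reducing the braid relation to a symmetric complex is Rouquier's strategy [Ro]. Changes of basis in Koszul complexes are used throughout [KR]. The splitting in §3 and the small complexes at the end of §6 have counterparts in [AR, Lemmas 4.2 and 6.5]; here they are derived directly.

## 2. Definitions and statements

Let $R=\mathbb Q[x_1,\dots,x_n]$. A bimodule is a graded module over $P=\mathbb Q[x_1,\dots,x_n,y_1,\dots,y_n]$, where the $x_j$ give the left action and the $y_j$ the right action. Variables have degree 2, and maps preserve degree.

Filtrations are finite and decreasing, and $\operatorname{gr}^k=F^k/F^{k+1}$ is called *level* $k$. Tensor products and homology carry the induced filtrations. A map $f$ *violates the filtration by at most* $r$ if $f(F^k)\subset F^{k-r}$ for all $k$. It is *filtered* if this holds with $r=0$.

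### The complexes

For $w\in S_n$, put
$$\mathfrak p_w=(y_j-x_{w(j)}:1\le j\le n),\qquad R_w=P/\mathfrak p_w .$$
These are the bimodules of virtual braids. They satisfy $R_w\otimes_R R_{w'}=R_{ww'}$.

For $s_i=(i,i+1)$, put
$$B_i=R\otimes_{R^{s_i}}R=R[y_i]/(uv),\qquad u=y_i-x_i,\quad v=y_i-x_{i+1}.$$
Here $y_{i+1}=x_i+x_{i+1}-y_i$, and $y_j=x_j$ for $j\ne i,i+1$. Let $D_i$ be the same bimodule with its generator in degree $-2$. Place $R$ in level 0, and filter $B_i$ and $D_i$ by
$$B_i=F^0\supset F^1=uB_i\supset F^2=0,\qquad D_i=F^{-1}\supset F^0=vD_i\supset F^1=0.$$
The complexes of crossings are
$$C(\sigma_i^{-1})=[\,B_i\xrightarrow{1\mapsto1}\underline R\,],\qquad C(\sigma_i)=[\,\underline R\xrightarrow{1\mapsto v}D_i\,].\tag{1}$$
Their homological degree is called the *outer* degree. The differential lowers it, and the underlined term has outer degree 0. For a braid word $\beta$, let $C(\beta)$ be the tensor product over $R$ of the complexes of its letters.

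Up to degree shifts, $B_i$ and $D_i$ have $R$ in level 0 and $R_{s_i}$ in level $\pm1$. These pieces are free on each side. So the filtrations split on each side, and $\operatorname{gr}$ commutes with the tensor products. For every term $M$ of $C(\beta)$ we conclude:
$$\operatorname{gr}^kM\text{ is a direct sum of shifts of bimodules }R_w\text{ with }\operatorname{sgn}w=(-1)^k.\tag{2}$$

### Closure

The derived tensor product of $M$ with the diagonal bimodule is the Koszul complex
$$K(M)=M\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad \partial\theta_j=y_j-x_j,\qquad F^kK(M)=K(F^kM).$$
Each $\theta_j$ has degree 2 and *inner* homological degree 1.

Let $\mathcal K$ be the category of bounded complexes of filtered graded vector spaces, modulo filtered homotopy. Applying $K$ to each term of $C(\beta)$ gives a complex $K(\beta)$ over $\mathcal K$.

Let $\mathbf q,\mathbf s,\mathbf a,\tau$ raise by one the degree, level, inner degree and outer degree, respectively. If $\beta$ has $n$ strands and exponent sum $e$, put
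$$[\![\beta]\!]=(\tau\mathbf s\mathbf q^2)^{(e+n)/2}(\mathbf a\mathbf q^2)^{(e-n)/2}K(\beta),\qquad H^{(3)}(\beta)=H_{\rm out}H_{\rm in}[\![\beta]\!].\tag{3}$$
These are the definitions of [AR], with all normalizing shifts collected in (3). Our $\tau$ is their $\mathbf t_a$.

### Statements

Put $\alpha=\sigma_i^{-1}\sigma_{i+1}^{-1}\sigma_i^{-1}$ and $\alpha'=\sigma_{i+1}^{-1}\sigma_i^{-1}\sigma_{i+1}^{-1}$.

**Theorem A (Abel–Rozansky).** *Let $\beta,\gamma$ be braid words on $n$ strands.*

**(a)** *$C(\beta\sigma_i\sigma_i^{-1}\gamma)$ and $C(\beta\sigma_i^{-1}\sigma_i\gamma)$ are filtered homotopy equivalent to $C(\beta\gamma)$.*

**(b)** *There are mutually inverse homotopy equivalences between $C(\beta\alpha\gamma)$ and $C(\beta\alpha'\gamma)$ which, together with their homotopies, violate the filtration by at most two.*

**(c)** *$[\![\beta\gamma]\!]\cong[\![\gamma\beta]\!]$ as complexes over $\mathcal K$.*

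**(d)** *Add a strand numbered $0$, and put $\beta^\pm=\sigma_0^{\pm1}\beta$. Then $[\![\beta^+]\!]$ and $[\![\beta]\!]$ are homotopy equivalent as complexes over $\mathcal K$. The complexes $H_{\rm in}[\![\beta^-]\!]$ and $H_{\rm in}[\![\beta]\!]$ are filtered homotopy equivalent.*

*Consequently the filtered triply graded space $H^{(3)}$ is invariant under second Reidemeister moves and Markov moves.*

In [AR] the terms of $C(\beta)$ are regarded as objects of the filtered derived category. Our maps in (a) and (b) are actual bimodule maps, so the conclusions hold there as well.

**Theorem B.** *Take $n=3$ and $i=1$.*

**(a)** *No homotopy equivalence $C(\alpha)\to C(\alpha')$ violates the filtration by less than two.*

**(b)** *The word $\omega=\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}\sigma_1\sigma_2\sigma_1$ represents the trivial braid, but $H^{(3)}(\omega)$ is not isomorphic, as a filtered space, to the homology of the empty word.*

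Tensoring with an identity map does not increase violation. So in proving A(a) and A(b) we may take $\beta$ and $\gamma$ empty.

We use Gaussian elimination [BN, Lemma 4.2], which holds in any additive category. Suppose a differential $X\oplus Y\to X'\oplus Y'$ has matrix $\left(\begin{smallmatrix}\phi&\delta\\ \mu&\epsilon\end{smallmatrix}\right)$ with $\phi$ invertible. Deleting $X$ and $X'$, and replacing this differential by $\epsilon-\mu\phi^{-1}\delta$, gives a homotopy equivalent complex. We call this *cancelling* $\phi$.

## 3. The second Reidemeister move

Write $B=B_i$ and $D=D_i$. Let $z$ be the $i$th variable between the two factors of $B\otimes_RB$. This ring is $R$ with two roots $z,y_i$ of $(T-x_i)(T-x_{i+1})$ adjoined. Hence it is free over $B$ with basis
$$1,\quad p=z-x_{i+1},\qquad\text{and}\qquad zp=x_ip.\tag{4}$$

We have $v\otimes1=p$ and $1\otimes u=y_i-z=v-p$. Their product is $(y_i-z)p=up$. So the filtration of $D\otimes_RB$ is
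$$F^{-1}=B\oplus Bp,\qquad F^0=(p,v)=vB\oplus Bp,\qquad F^1=(up)=uBp.$$
This says that $D\otimes_RB=D\cdot1\oplus B\cdot p$ as filtered bimodules. Therefore
$$C(\sigma_i\sigma_i^{-1})=[\,B\longrightarrow D\cdot 1\oplus B\cdot p\oplus R\longrightarrow D\,].$$
Up to sign, the component $B\to B\cdot p$ is $1\mapsto p$, and the component $D\cdot1\to D$ is $1\mapsto1$. Both are isomorphisms of filtered bimodules. Cancelling them leaves $R$.

Exchanging $x$ and $y$ sends $u$ to $-u$ and fixes $v$. It therefore preserves both filtered complexes (1), and it reverses tensor products. This gives the result for $\sigma_i^{-1}\sigma_i$ and proves A(a). ∎

## 4. The third Reidemeister move

### The bound

**Lemma 1 (parity).** *Let $M,N$ be terms of complexes of braid words. If a bimodule map $f:M\to N$ violates the filtration by at most an odd number $r$, then it violates it by at most $r-1$.*

*Proof.* If $w\ne w'$, some element of $\mathfrak p_w$ is nonzero in the domain $R_{w'}$. So there is no nonzero map $R_w\to R_{w'}$ of any degree. By (2), the map $\operatorname{gr}^kM\to\operatorname{gr}^{k-r}N$ induced by $f$ is therefore zero. That is, $f(F^k)\subset F^{k-r+1}$. ∎

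In every term of $C(\alpha)$ and $C(\alpha')$, the submodule $F^0$ is everything and $F^4=0$. So every map among these terms violates the filtration by at most three, and hence **by at most two**.

To prove A(b), it remains only to show that $C(\alpha)\simeq C(\alpha')$ with filtrations ignored. This is Rouquier's braid relation. Here is a proof.

### The unfiltered braid relation

The other strands only adjoin polynomial variables, so take $n=3$ and $i=1$. Put $E=B_1\otimes_RB_2\otimes_RB_1$. For $I\subset\{1,2,3\}$, let $E_I$ be the quotient ring obtained by replacing the factors in positions outside $I$ by $R$. Write $1_I$ for its unit. Then $C(\alpha)=\bigoplus_IE_I$, and the differential is the alternating sum of the quotient maps.

Let $w(J)$ be the product of the letters of $(s_1,s_2,s_1)$ in positions $J$. Reduction modulo $u$ and modulo $v$ embeds $B_i$ in $R\oplus R_{s_i}$. All these bimodules are free on each side, so tensoring gives embeddings
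$$E_I\hookrightarrow\bigoplus_{J\subset I}R_{w(J)},\qquad 1_I\mapsto(1,\dots,1).\tag{5}$$
Call the components of an element its *values*. The quotient maps forget some of the values.

By (5), the annihilator of $1_I$ is $\bigcap_{J\subset I}\mathfrak p_{w(J)}$. In particular, $P1_{13}\to P1_3$ is an isomorphism, and
$$P1_{123}\cong S:=P\Big/\bigcap_{w\in S_3}\mathfrak p_w .$$

The four successive sets of variables in $E$ are
$$(x_1,x_2,x_3),\quad(z,\,x_1+x_2-z,\,x_3),\quad(z,\,y_1+y_2-z,\,y_3),\quad(y_1,y_2,y_3),$$
where $(z-x_1)(z-x_2)=0$. The elements $u$ and $v$ of the middle factor are $x_3-y_3$ and $c:=y_1+y_2-x_3-z$. Thus
$$E=P1+Pc,\qquad (x_3-y_3)c=0.\tag{6}$$

If $1\notin I$, then $z=x_1$ in $E_I$. If $3\notin I$, then $z=y_1$. In both cases $E_I=P1_I$. By (4), we also have $E_{13}=P1_{13}\oplus Pc$.

The element $c$ has value zero at every $J$ containing 2. So $E\to E_{13}$ is injective on $Pc$. It follows that $E=P1_{123}\oplus Pc$, and that this map identifies the two summands $Pc$. Cancelling them leaves the subcomplex $\bigoplus_IP1_I$, in which
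$$d1_{123}=1_{23}-1_{13}+1_{12},\qquad d1_{jk}=1_k-1_j,\qquad d1_j=1_\varnothing .$$

Now cancel $P1_{13}\to P1_3$. This deletes $1_{13}$ and replaces $1_3$ by $1_1$, leaving
$$S\xrightarrow{\binom11}(B_1\otimes_R B_2)\oplus(B_2\otimes_R B_1)\xrightarrow{\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)}B_1\oplus B_2\xrightarrow{(1\ \ 1)}R.$$
Each entry $1$ denotes the natural surjection between quotients of $P$.

Renumbering the strands by $j\mapsto4-j$ carries this complex to itself and carries $C(\alpha)$ to $C(\alpha')$. Hence $C(\alpha)\simeq C(\alpha')$, which proves A(b). ∎

## 5. The first Markov move

This is the usual cyclicity of Hochschild homology. We check that it respects filtrations.

Let $M$ and $N$ be terms of $C(\beta)$ and $C(\gamma)$. Let $K(M,N)$ be the Koszul complex of $M\otimes_{\mathbb Q}N$ for the two families of operators
$$y_j\otimes1-1\otimes x_j,\qquad 1\otimes y_j-x_j\otimes1\qquad(1\le j\le n).$$
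Setting either family and its exterior generators to zero gives natural filtered chain maps
$$K(M\otimes_RN)\longleftarrow K(M,N)\longrightarrow K(N\otimes_RM).$$
On the polynomial ring $R_w\otimes_{\mathbb Q}R_{w'}$, each family consists of independent linear forms, so it is a regular sequence. By (2), both maps are quasi-isomorphisms on $\operatorname{gr}$, and hence on every $F^k$.

Such a map is invertible in $\mathcal K$. Indeed, in its cone every cycle in $F^k$ bounds in $F^k$. Lifting a homogeneous basis of the cycles adapted to the filtration gives a filtered section $\rho$ of $\partial$ over the cycles. Then $\rho(1-\rho\partial)$ is a filtered contraction of the cone.

We obtain natural isomorphisms $K(M\otimes_RN)\cong K(N\otimes_RM)$ in $\mathcal K$. With the sign $(-1)^{jk}$ in outer bidegree $(j,k)$, they commute with the outer differential. This proves A(c). ∎

## 6. The second Markov move

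Put $A=\mathbb Q[u,v]/(uv)$, so that $A/(u)=\mathbb Q[v]$. Consider the complexes
$$U^-=[\,A\xrightarrow{1\mapsto1}\underline{\mathbb Q[v]}\,],\qquad U^+=[\,\underline{\mathbb Q[v]}\xrightarrow{1\mapsto v}A\,].$$
In $U^-$ the module $A$ is graded and filtered like $B_i$, and in $U^+$ like $D_i$. In both, $\mathbb Q[v]$ lies in level 0. For a $\mathbb Q[u]$-module $V$, let $K_u(V)$ be the inner complex $[\theta_0V\xrightarrow{u}V]$.

**Lemma 2.** $K(\beta^\pm)\cong K(\beta)\otimes_{\mathbb Q}K_u(U^\pm)$.

*Proof.* By §5, we may replace $\beta^\pm$ by $\beta\sigma_0^{\pm1}$. Let $M$ be a term of $C(\beta)$. For $j\ge1$, let $x_j,y_j$ continue to denote the operators on $M$.

Adding a strand replaces $M$ by $M[x_0]$. Tensoring on the right with $B_0$ or $D_0$ then adjoins $y_0$ subject to $uv=0$, where
$$u=y_0-x_0,\qquad v=y_0-y_1.$$
Using $u,v$ as variables in place of $x_0,y_0$ identifies the result with $M\otimes_{\mathbb Q}A$. Modulo $u$, it identifies $M[x_0]$ with $M\otimes_{\mathbb Q}\mathbb Q[v]$. These identifications are $A$-linear and natural in $M$, so they respect filtrations and outer differentials.

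The new right action on strand 1 is $x_0+y_1-y_0=y_1-u$. So the inner differential is
$$\partial\theta_0=u,\qquad\partial\theta_1=y_1-x_1-u,\qquad\partial\theta_j=y_j-x_j\quad(j\ge2).$$
Replacing $\theta_1$ by $\theta_1+\theta_0$ separates the two tensor factors. ∎

The functor $K_u$ uses only the action of $u$. Since $uA=u\mathbb Q[u]$ and $vA=v\mathbb Q[v]$, the decomposition
$$A=\mathbb Q[u]\oplus v\mathbb Q[v]$$
is a splitting of filtered $\mathbb Q[u]$-modules, for either filtration. Cancelling $v\mathbb Q[v]$ gives
$$U^+\simeq(\tau\mathbf s\mathbf q^2)^{-1}\mathbb Q[u],\qquad U^-\simeq[\,\mathbb Q[u]\to\underline{\mathbb Q}\,].$$
In the first formula, the unshifted $\mathbb Q[u]$ lies entirely in level 0. In the second, it has $F^1=u\mathbb Q[u]$. In both cases
$$K_u(\mathbb Q[u])=\mathbb Q\oplus Z,\qquad Z=[\,\theta_0\mathbb Q[u]\xrightarrow{u}u\mathbb Q[u]\,],$$
and the differential of $Z$ is bijective.

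*Positive crossing.* Here $Z$ lies in a single level, so it is filtered contractible. Lemma 2 gives
$$K(\beta^+)\simeq(\tau\mathbf s\mathbf q^2)^{-1}K(\beta)\quad\text{as complexes over }\mathcal K.$$

*Negative crossing.* We have $K_u(\mathbb Q)=\mathbb Q\oplus\mathbb Q\theta_0$. Cancelling the two copies of $\mathbb Q$ gives $K_u(U^-)\simeq[Z\to\underline{\mathbb Q\theta_0}]$. Since $Z$ is acyclic, $K(\beta)\otimes Z$ has zero inner homology. Lemma 2 therefore gives a filtered homotopy equivalence
$$H_{\rm in}K(\beta^-)\simeq\mathbf a\mathbf q^2\,H_{\rm in}K(\beta).$$

Passing from $(n,e)$ to $(n+1,e\pm1)$ multiplies the normalization in (3) by $\tau\mathbf s\mathbf q^2$ or by $(\mathbf a\mathbf q^2)^{-1}$, respectively. This removes the shifts and proves A(d). The proof of Theorem A is complete. ∎

## 7. Sharpness: proof of Theorem B

**(a)** By Lemma 1, it suffices to exclude a homotopy equivalence that is a filtered map. The top terms of the two complexes are $E$ and $E'=B_2\otimes_RB_1\otimes_RB_2$. The element $u\otimes u\otimes u\in E$ is a nonzero cycle in top outer degree, so a homotopy equivalence is nonzero on $E$. We show that every filtered map $f:E\to E'$ is zero.

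Let $u_j\in E'$ be the element $u$ of the $j$th factor. The squarefree monomials in $u_1,u_2,u_3$ form a left $R$-basis of $E'$. For degree reasons,
$$f(1)=\lambda,\qquad f(c)=\ell+\lambda_1u_1+\lambda_2u_2+\lambda_3u_3,$$
where $\lambda,\lambda_j\in\mathbb Q$ and $\ell$ is a linear form in $x$.

Define values on $E'$ as in (5), using the word $(s_2,s_1,s_2)$. By (6), $f(c)$ vanishes wherever $y_3\ne x_3$. This happens at the following four subsets.

| $J$ | value of $(y_1,y_2,y_3)$ | value of $f(c)$ |
|---|---|---|
| $1$ | $(x_1,x_3,x_2)$ | $\ell+\lambda_1(x_3-x_2)$ |
| $12$ | $(x_3,x_1,x_2)$ | $\ell+\lambda_1(x_3-x_2)+\lambda_2(x_3-x_1)$ |
| $123$ | $(x_3,x_2,x_1)$ | $\ell+\lambda_1(x_3-x_2)+\lambda_2(x_3-x_1)+\lambda_3(x_2-x_1)$ |
| $3$ | $(x_1,x_3,x_2)$ | $\ell+\lambda_3(x_3-x_2)$ |

The first three rows give $\lambda_2=\lambda_3=0$. The last row then gives $\ell=0$, and the first gives $\lambda_1=0$. So $f(c)=0$.

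In both $E$ and $E'$, the submodule $F^1$ consists of the elements with value zero at $\varnothing$. The element $c-(x_2-x_3)$ lies in $F^1E$. Its image is $-\lambda(x_2-x_3)$, which lies in $F^1E'$ only if $\lambda=0$. By (6), $f=0$.

**(b)** The word $\omega$ and the empty word have the same normalizing shift, which we drop. The homology of the empty word then equals its subspace $F^0$. Suppose the same holds for $\omega$.

For any term $M$ of $C(\omega)$, the top inner homology is
$$H_3K(M)=\{m\in M: x_jm=y_jm\text{ for all }j\}\cdot\theta_1\theta_2\theta_3,$$
with the filtration inherited from $M$. Its elements correspond to bimodule maps $R\to M$ of arbitrary degree. So in inner degree 3 and outer degree 0, the space $H_{\rm out}H_{\rm in}K(\omega)$ consists of the homotopy classes of chain maps $R\to C(\omega)$. Its subspace $F^0$ consists of the classes with a filtered representative.

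By A(a) and A(b), there is a homotopy equivalence $g:R\to C(\omega)$. By our supposition, $g$ can be chosen filtered. Consider
$$C(\alpha)\xrightarrow{\,g\otimes1\,}C(\omega\alpha)\longrightarrow C(\alpha'),$$
where the second map is given by three applications of A(a). The composite is a filtered map and a homotopy equivalence, contradicting part (a). ∎
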